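\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ii}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\title{The Loss Landscape of Deep Nonlinear Neural Networks:\\ a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deep linear networks have no spurious local minimizer, whereas for almost every nonlinear activation such minimizers are known to exist at all widths. We show that they disappear when each neuron solves an elliptic or parabolic equation in its own parameters. Consider a network of any depth built from such neurons, in which the width of each block exceeds the number of samples times the output dimension of the block. We prove that the map from parameters to predictions is open. Every local minimizer of every convex loss is then global, for all distinct inputs and all labels. This covers normalized residual networks with erf, arctan, sine or suitably smoothed ReLU activations. It also covers Gaussian radial basis function networks, and usual activations averaged over Gaussian weight noise of trainable variance. For one hidden layer and normalized inputs, we classify all non-polynomial analytic activations: wide networks are free of spurious local minimizers if and only if the activation solves a differential equation of hypergeometric type. Thus erf has this property and tanh does not.
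\end{abstract}

\section{Introduction}

The simplest explanation for the success of local methods in training neural networks would be that all local minimizers of the empirical risk are global. For deep linear networks with the square loss, this is a theorem \citep{baldi,kawaguchi}. \citet{achour} completed the picture by sorting the other critical points into strict and non-strict saddle points.

Linear networks, however, serve as a model for nonlinear ones. For the latter, the same statement was long thought to hold when there are as many neurons as samples \citep{yu}. \citet{ding} refuted it, for almost all activations and at every width, and left open the search for conditions under which it is true. We give such a condition and prove that it suffices at any depth. We also prove that it is necessary for analytic activations on normalized inputs.

\subsection{Reminder: Spurious Local Minimizers, Saddle Points and Open Maps}

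Let $L$ be a function and $F$ a map, both defined on an open subset of a Euclidean space.
\begin{itemize}
\item $\theta^*$ is a \textbf{local minimizer} if $L(\theta)\ge L(\theta^*)$ for all $\theta$ near $\theta^*$. The inequality need not be strict. A local minimizer is \textbf{spurious} if it is not a global minimizer.
\item A \textbf{saddle point} is a critical point that is not a local extremum. It is \textbf{strict} if the Hessian has a negative eigenvalue there, and \textbf{non-strict} otherwise.
\item $F$ is \textbf{open} if it sends open sets to open sets. Its \textbf{fibers} are the sets $F^{-1}(\{y\})$.
\end{itemize}

\subsection{On the Role of the Maximum Principle}\label{sec:idea}

Write $\tilde x=(x,1)$, and consider the network $x\mapsto\sum_j u_j\sigma(w_j\cdot\tilde x)$ with the square loss. At a critical point with residuals $r_1,\dots,r_n$, set
\[
g(w)=\sum_{i=1}^n r_i\,\sigma(w\cdot\tilde x_i).
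\]
The function $g$ vanishes at each $w_j$. If all $u_j$ are positive and $g\geq0$ near each $w_j$, the critical point is a local minimizer. It remains one when neurons are split into identical copies, so adding width does not help \citep{fukumizu}.

Now take $\sigma=\sin$ and $\|x_i\|=1$. Then $\Delta g=-2g$, whatever the residuals. By the strong maximum principle, $g$ changes sign near each of its zeros unless it vanishes identically. The above mechanism is thus ruled out.

This is not yet a proof. Moving a neuron to a place where $g<0$ changes the predictions, which has a quadratic cost. Since $g$ may vanish to high order, the cost can exceed the gain. An analysis at order 2 cannot settle the matter either, because non-strict saddle points exist (Proposition~\ref{prop:saddles}). We therefore move many neurons at once, while keeping the predictions exactly unchanged. Our main tool is a maximum principle under this constraint.

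\subsection{Related Works on Nonlinear Networks}

\textbf{Existence of spurious local minimizers:} They have been constructed for ReLU networks \citep{safran}, for small networks with many activations \citep{yun}, and for arbitrarily wide networks with smooth activations \citep{ding,petzka}. For split neurons, the deciding quantity is the Hessian of $g$ \citep{fukumizu,liu,ding26}.

\medskip
\noindent\textbf{Weaker guarantees for wide networks:} When a layer has as many neurons as there are samples, critical points that satisfy rank conditions are global minimizers \citep{nguyenhein}. In various settings there are also no spurious valleys or basins \citep{venturi,nguyen,li}. These properties are compatible with flat sets of spurious local minimizers.

\medskip
\noindent\textbf{Absence of spurious local minimizers:} This is known for shallow networks with quadratic activation \citep{soltanolkotabi,dulee}. It can also be enforced by adding a special neuron and a penalty \citep{liang,kaelbling}. Harmonic functions were used by \citet{andoni} for complex weights, and by \citet{panigrahy} for the population risk of shallow teacher--student models with specially designed activations.

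\subsection{Summary of our Contributions}

\begin{itemize}
\item We introduce \emph{elliptic neurons} and give three families of them (Proposition~\ref{prop:examples}).
\item For wide networks of elliptic neurons of any depth, we prove that the prediction map is open, so that no convex loss has a spurious local minimizer (Theorem~\ref{thm:main}). We need no genericity of the data, no rank condition on the weights and no penalty.
\item We determine exactly which non-polynomial analytic activations give this property, for one hidden layer and normalized inputs (Theorem~\ref{thm:class}).
\item We give sufficient conditions for a saddle point to be strict or non-strict (Proposition~\ref{prop:saddles}). For vector outputs, we show that our width condition is asymptotically optimal up to a factor $4$ (Proposition~\ref{prop:width}).
\end{itemize}

\subsection{Outline of the Paper}

Section~\ref{sec:setting} describes the networks and Section~\ref{sec:results} contains the statements. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} concludes. The remaining proofs are in Appendices~\ref{app:examples} to~\ref{app:saddles}.

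\section{Setting}\label{sec:setting}

\textbf{Neurons:} A neuron is a real-analytic function $\phi(x;v)$ of an input $x\in\R^d$ and a parameter $v\in\V$. Here $v=(w,\tau)$ consists of weights $w\in\R^D$ and a scale $\tau>0$. The scale may be absent, in which case $v=w$ and any mention of $\tau$ should be ignored.

\begin{definition}[Elliptic neuron]\label{def:elliptic}
The neuron $\phi$ is \emph{elliptic on} $\X\subset\R^d$ if the following two conditions hold.
\begin{itemize}
\item[(E1)] There are continuous functions $Q$, $\beta$, $a$ on $\V$, with $Q(v)$ a symmetric positive definite matrix, such that for every $x\in\X$ the function $\gamma=\phi(x;\cdot)$ solves
\begin{equation}\label{eq:pde}
\tr\big(Q(v)\nabla_w^2\gamma\big)+\beta(v)\cdot\nabla_v\gamma+a(v)\gamma=0 .
\end{equation}
\item[(E2)] For every $\tau$ and all distinct $\xi_1,\dots,\xi_k\in\X$, the functions $\phi(\xi_1;w,\tau),\dots,\phi(\xi_k;w,\tau)$ and the $d$ components of $\nabla_x\phi(\xi_1;w,\tau)$ are linearly independent functions of $w$.
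\end{itemize}
\end{definition}

Condition (E2) is a mild form of universality. The main requirement is that the coefficients of \eqref{eq:pde} do not depend on $x$. The equation may contain $\partial_\tau\gamma$, so the heat equation is allowed.

\medskip
\noindent\textbf{Model and notation:} A \emph{block} of width $m$ and output dimension $p$ is a map
\[
B(x)=\sum_{j=1}^m u_j\,\phi(x;v_j),\qquad u_j\in\R^p,\quad v_j\in\V,
\]
in which all $u_j$ and $v_j$ are trainable. The network is $f_\theta=G_H\circ\dots\circ G_1$, where $H\ge1$ and
\[
G_1(x)=S_1x+B_1(x),\qquad G_h(z)=S_hz+B_h(\nu_h(z))\quad\text{for } h\in\ii{2,H}.
\]
The block $B_h$ has width $m_h$ and output dimension $d_h$, and its neuron is elliptic on a set $\X_h$. The matrices $S_h$ are fixed. The \emph{normalization} $\nu_h$ is a fixed $C^1$ map from an open subset of $\R^{d_{h-1}}$ to $\X_h$. We write $d_y=d_H$.

Given inputs $x_1,\dots,x_n$, let $\Theta$ be the open set of parameters for which all $f_\theta(x_i)$ are defined. The \emph{prediction map} and the \emph{empirical risk} are
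\[
F(\theta)=[f_\theta(x_1),\dots,f_\theta(x_n)]\in\R^{d_y\times n},\qquad L(\theta)=\ell(F(\theta)).
\]
The square loss is $\ell(Z)=\frac12\|Z-Y\|^2$, where $Y$ is the matrix of labels and $\|\cdot\|$ is the Euclidean or Frobenius norm.

\begin{assumption}\label{ass}
The inputs $x_1,\dots,x_n$ are distinct points of $\X_1$, and $m_h>nd_h$ for all $h\in\ii{1,H}$. Each layer $h\geq2$ is of one of two kinds:
\begin{itemize}
\item \emph{residual}: $d_h=d_{h-1}$ and $S_h=I$;
\item \emph{plain}: $d_h\le d_{h-1}$, $S_h=0$, and the differential of $\nu_h$ is everywhere injective.
\end{itemize}
\end{assumption}

The leading example is the usual pre-normalized residual layer
\begin{equation}\label{eq:prenorm}
G_h(z)=z+U_h\,\sigma\big(W_h\,z/\|z\|+b_h\big),
\end{equation}
for which $\X_h$ is the unit sphere. Note that any data set can be placed on a sphere by the injective map $x\mapsto\tilde x/\|\tilde x\|$. This map can also serve as the normalization of a plain layer.

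\medskip
\noindent\textbf{Additional notation:} Given inputs $\xi_1,\dots,\xi_k$ of a block, we set $\varphi(v)=(\phi(\xi_i;v))_{i\le k}\in\R^k$. The \emph{feature matrix} $\Phi\in\R^{m\times k}$ has rows $\varphi(v_j)^T$. With $U=[u_1,\dots,u_m]$, the outputs of the block are the columns of $U\Phi$.

\section{Main Results}\label{sec:results}

\subsection{Elliptic Neurons: Preliminary Results}

\begin{definition}[Hypergeometric type]
A real-analytic function $\sigma:\R\to\R$ is \emph{of hypergeometric type} if
\begin{equation}\label{eq:ode}
q(z)\sigma''(z)+b(z)\sigma'(z)+a\,\sigma(z)=0\qquad\text{for all }z\in\R,
\end{equation}
where $q$ is a polynomial of degree at most $2$ with $q>0$ on $\R$, $b$ is affine, and $a\in\R$.
\end{definition}

Table~\ref{tab} lists examples. The last two converge uniformly to ReLU as $\delta\to0$.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
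$\sigma(z)$ & $q(z)$ & $b(z)$ & $a$\\
\midrule
$\operatorname{erf}z$ & $1$ & $2z$ & $0$\\
$\arctan z$ & $1+z^2$ & $2z$ & $0$\\
$\sin z$ & $1$ & $0$ & $1$\\
$e^z$ & $1$ & $0$ & $-1$\\
$e^{-z^2/2}$ & $1$ & $z$ & $1$\\
$\frac12\big(z+\sqrt{z^2+\delta}\big)$ & $\delta+z^2$ & $z$ & $-1$\\
$\mathbb E\max(z+\sqrt\delta\,\varepsilon,0)$, \ $\varepsilon\sim\mathcal N(0,1)$ & $\delta$ & $z$ & $-1$\\
\bottomrule
\end{tabular}
\caption{Activations of hypergeometric type ($\delta>0$ is fixed).}\label{tab}
\end{table}

\begin{proposition}[Three families of elliptic neurons]\label{prop:examples}\leavevmode
\begin{itemize}
\item[(a)] If $\sigma$ is of hypergeometric type and is not a polynomial, then $\sigma(w\cdot\tilde x)$ is elliptic on the unit sphere of $\R^d$.
\item[(b)] The radial basis function $\exp(-\|x-w\|^2/(2\tau))$ is elliptic on $\R^d$.
\item[(c)] Let $\sigma$ be continuous, of at most polynomial growth, and not a polynomial. Then $\mathbb E\,\sigma\big((w+\sqrt\tau\,\varepsilon)\cdot\tilde x\big)$, with $\varepsilon\sim\mathcal N(0,I_{d+1})$, is elliptic on $\R^d$.
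\end{itemize}
\end{proposition}

The proof is in Appendix~\ref{app:examples}. In (b) and (c), no normalization is needed, but each neuron has its own trainable $\tau$. Family (c) accepts ReLU, tanh or GELU. The expectation is taken inside the neuron, so the network is deterministic.

\subsection{Openness and Absence of Spurious Local Minimizers}

\begin{theorem}[Landscape of wide elliptic networks]\label{thm:main}
Under Assumption~\ref{ass}, the following statements hold.
\begin{enumerate}
\item Every neighborhood of every $\theta\in\Theta$ contains a point $\theta'$ such that $F(\theta')=F(\theta)$ and $DF(\theta')$ is surjective. In particular, $F$ is open.
\item For any function $\ell$, a point $\theta$ is a local minimizer of $L$ if and only if $F(\theta)$ is a local minimizer of $\ell$.
\item If $\ell$ is convex, every local minimizer of $L$ is global. For the square loss, every critical point either fits the data exactly or is a saddle point.
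\end{enumerate}
\end{theorem}

For one hidden layer and a scalar output, the width condition is simply $m\ge n+1$.

The theorem also says something about dynamics. For a real-analytic function, an equilibrium of the gradient flow is Lyapunov stable if and only if it is a local minimizer \citep{absil}. With the square loss and analytic normalizations, the stable equilibria are therefore exactly the parameters that fit the data.

Residual networks usually end with a linear map. The next corollary covers this case, and hence networks made of layers \eqref{eq:prenorm} with a linear read-out.

\begin{corollary}[Linear read-out]\label{cor:readout}
Under Assumption~\ref{ass}, let $d'\le d_H$ and let $\ell:\R^{d'\times n}\to\R$ be convex and differentiable. Then every local minimizer of $(W,\theta)\mapsto\ell(WF(\theta))$ is global.
\end{corollary}

One wide block is enough when the layers below it do not merge samples.

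\begin{corollary}[Arbitrary lower layers]\label{cor:backbone}
Let $e_\omega$ be any parameterized map with values in $\X$. Let $B$ be a block of width $m>nd_y$ whose neuron is elliptic on $\X$, and let $\ell$ be convex. At a local minimizer of the risk of $B\circ e_\omega$, the predictions minimize $\ell$ among all predictions that are functions of $e_\omega(x_i)$. In particular, the local minimizer is global if the points $e_\omega(x_i)$ are distinct.
\end{corollary}

Theorem~\ref{thm:main} and both corollaries are proved in Section~\ref{sketchend}.

\subsection{Classification of the Activation Functions}

Equation \eqref{eq:ode} is not an artifact of the proof.

\begin{theorem}[Classification of analytic activations]\label{thm:class}
Let $\sigma:\R\to\R$ be real-analytic and not a polynomial, and let $d\ge2$. Consider the networks $x\mapsto\sum_{j=1}^m u_j\sigma(w_j\cdot\tilde x)$ with scalar output, the square loss, and $n$ distinct inputs on the unit sphere $\mathbb S\subset\R^d$.
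\begin{itemize}
\item If $\sigma$ is of hypergeometric type, there is no spurious local minimizer, for any $n$, any data set and any width $m>n$.
\item Otherwise, there are an integer $n$ and a nonempty open set of data sets in $(\mathbb S\times\R)^n$ for which a spurious local minimizer exists at every width $m\geq2$.
\end{itemize}
The logistic sigmoid, tanh, softplus, SiLU and GELU fall under the second case.
\end{theorem}

The proof is in Appendix~\ref{app:class}. Activations with very similar graphs can thus behave differently. Convolving ReLU with a Gaussian density removes all spurious local minimizers. Convolving it with a logistic density, which gives softplus, does not.

\subsection{Saddle Points and Minimal Width}

In this subsection, $H=1$, $S_1=0$, the neuron is as in Proposition~\ref{prop:examples}(a), the inputs are distinct points of the sphere, and $\ell$ is the square loss. Let $\theta$ be a critical point with residual $R=F(\theta)-Y\neq0$. We denote by $T_j$ the Hessian of $(u,w)\mapsto u^TR\varphi(w)$ at $(u_j,w_j)$, and we call neuron $j$ \emph{curved} if $T_j\ne0$.

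\begin{proposition}[Strict and non-strict saddle points]\label{prop:saddles}
Let $m>nd_y$, and let $\kappa$ be the number of curved neurons at $\theta$.
\begin{itemize}
\item The Hessian of $L$ has at least $\kappa-nd_y+1$ negative eigenvalues. In particular, $\theta$ is a strict saddle point if $\kappa\geq nd_y$.
\item If $\kappa=0$, then $\theta$ is a non-strict saddle point. For any $n>d+2$ inputs, there are labels for which this case occurs at every such width.
\end{itemize}
\end{proposition}

A width of order $n$ is enough to interpolate the data, whatever $d_y$. It is not enough to remove spurious local minimizers.

\begin{proposition}[The product $nd_y$ is needed]\label{prop:width}
Let $\sigma=\sin$, $d=2$, $d_y\ge2$ and $n=4k+1$ with $k\geq1$. There is a data set for which the network of width $m=(n-1)d_y/4$ has a spurious local minimizer.
\end{proposition}

Both propositions are proved in Appendix~\ref{app:saddles}.

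\subsection{Comparison with the State-of-the-art}

\textbf{Negative results.} The main construction of \citet{ding} applies to every activation of Table~\ref{tab}. It requires the constant function, the coordinates and their pairwise products to be linearly independent on the sample. This holds for generic inputs when $n>d(d+3)/2$, and never holds on a sphere. So normalization cannot be dropped from Proposition~\ref{prop:examples}(a). Conversely, Theorem~\ref{thm:class} shows that normalization alone is not enough, and it yields an open set of bad data sets for each remaining analytic activation. Its last step is the neuron splitting of \citet{fukumizu}.

\medskip
\noindent\textbf{Positive results.} The statement of \citet{yu} becomes true, with one more neuron, once the inputs are normalized and the sigmoid is replaced by erf or arctan. To our knowledge, Theorem~\ref{thm:main} is the first result that excludes all spurious local minimizers for deep non-polynomial networks, with arbitrary labels, arbitrarily many samples and an unmodified loss.

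The passage from openness to the absence of spurious local minimizers is due to \citet{nouiehed}. For pyramidal nonlinear networks, they proved openness at full-rank weights, with linearly independent inputs. We prove it at every point. Likewise, it is classical that full-rank features are dense in the parameter space \citep[e.g.,][]{nguyenhein,li}. We prove that they are dense \emph{in each fiber}, which fails for tanh by Theorem~\ref{thm:class}.

\medskip
\noindent\textbf{Techniques.} Moving inside a fiber is the method of \citet{laurent} for linear networks. The penalization in Lemma~\ref{lem:mp} is borrowed from the theory of viscosity solutions \citep{crandall}. The dimension count that ends its proof resembles the index conditions for openness in control theory \citep{agrachev}. The heat equation is also known to govern the degeneracies of Gaussian mixtures \citep{ho}.

\subsection{Perspectives}

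\textbf{Gradient descent.} We do not prove that gradient descent reaches a global minimizer. This would require excluding both divergence to infinity and convergence to non-strict saddle points. For one hidden layer, Proposition~\ref{prop:saddles} shows that the latter have fewer than $nd_y$ curved neurons.

\medskip
\noindent\textbf{Other architectures.} Each of our blocks projects a wide layer onto a narrower one. For fully-connected networks whose hidden layers all have the same width, we only have Corollary~\ref{cor:backbone}. Local minimizers at which the lower layers merge two samples remain to be understood.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We proceed in three steps. We first prove a maximum principle for many neurons whose total output is constrained. We deduce that a block can be given full-rank features without changing its outputs. Finally, we show that the upper layers can be made to transmit every perturbation of the first one.

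\subsection{A Maximum Principle in a Fiber}

\begin{lemma}\label{lem:mp}
Let $\psi:\V\to\R^K$ be real-analytic, with components that solve \eqref{eq:pde}. Assume that $\psi(\cdot,\tau)$ is not identically zero for any $\tau$. Let $N>pK$ and, for $\theta=(u_j,v_j)_{j\le N}\in(\R^p\times\V)^N$, set
\[
\Xi(\theta)=\sum_{j=1}^N u_j\,\psi(v_j)^T\in\R^{p\times K}.
\]
Let $\bar\theta$ satisfy $\psi(\bar v_j)=0$ for all $j$. Then every neighborhood of $\bar\theta$ contains a point at which $\Xi=0$ and $\psi(v_j)\ne0$ for at least one $j$.
\end{lemma}

\begin{proof}
Suppose not. Then $\bar\theta$ has an open neighborhood $\mathcal O=\prod_j(\mathcal U_j\times\V_j)$ in which
\begin{equation}\label{eq:contra}
\Xi(\theta)=0\quad\Longrightarrow\quad\psi(v_j)=0\ \text{ for all }j .
\end{equation}

\textbf{Step 1: a barrier.} Define the order of a point $v$ as the smallest $|\alpha|$ such that $\partial_w^\alpha\psi(v)\neq0$. It is finite by analyticity. Among the zeros of $\psi$ in $\V_j$, choose a point $v_j^*$ of minimal order $k_j\geq1$. Some $w$-derivative $\zeta_j$ of order $k_j-1$ of some component of $\psi$ satisfies
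\[
g_j:=\nabla_w\zeta_j(v_j^*)\neq0 .
\]
Since $k_j$ is minimal, $\zeta_j$ vanishes at every zero of $\psi$ in $\V_j$. Set $\theta^*=(\bar u_j,v_j^*)_{j\le N}\in\mathcal O$ and
\[
\rho(\theta)=\|\theta-\theta^*\|^4-\frac12\sum_{j=1}^N\zeta_j(v_j)^2 .
\]
We have $\Xi(\theta^*)=0$. By \eqref{eq:contra}, $\rho(\theta)=\|\theta-\theta^*\|^4$ on $\mathcal O\cap\{\Xi=0\}$. Moreover, $\nabla\rho(\theta^*)=0$, and for any direction $\delta=(\delta w_j)_j$ that only moves the weights $w_j$,
\begin{equation}\label{eq:rho}
\nabla^2\rho(\theta^*)[\delta,\delta]=-\sum_j(g_j\cdot\delta w_j)^2 .
\end{equation}

\textbf{Step 2: penalization.} Fix a closed ball in $\mathcal O$ centered at $\theta^*$. For $t>0$, let $\theta_t$ minimize
\[
P_t=\frac t2\|\Xi\|^2+\rho
\]
over this ball. We have $P_t(\theta_t)\le P_t(\theta^*)=0$. Hence any cluster point of $\theta_t$ as $t\to\infty$ satisfies $\Xi=0$ and $\rho\le0$, and is therefore equal to $\theta^*$. So $\theta_t\to\theta^*$, and for large $t$,
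\begin{equation}\label{eq:opt}
\nabla P_t(\theta_t)=0,\qquad\nabla^2P_t(\theta_t)\succeq0 .
\end{equation}

\textbf{Step 3: one negative direction per neuron.} From now on, $u_j$ and $v_j$ denote the components of $\theta_t$. Set
\[
\Lambda=t\,\Xi(\theta_t),\qquad\gamma_j(v)=u_j^T\Lambda\psi(v).
\]
We do not need any bound on $\Lambda$. The first condition in \eqref{eq:opt} reads
\[
\Lambda\psi(v_j)=-\nabla_{u_j}\rho(\theta_t),\qquad\nabla_v\gamma_j(v_j)=-\nabla_{v_j}\rho(\theta_t).
\]
Both right-hand sides tend to $0$, so $\gamma_j(v_j)\to0$ and $\nabla_v\gamma_j(v_j)\to0$. The function $\gamma_j$ solves \eqref{eq:pde}, whose coefficients are continuous. Hence
\[
\tr\big(Q(v_j)\nabla_w^2\gamma_j(v_j)\big)\to0 .
\]
For $M_j=\nabla_w^2\gamma_j(v_j)-g_jg_j^T$, we obtain
\[
\lambda_{\min}(M_j)\,\tr Q(v_j)\le\tr\big(Q(v_j)M_j\big)\longrightarrow-g_j^TQ(v_j^*)g_j<0 .
\]
So there is a constant $c>0$ such that, for all large $t$ and all $j$, some unit vector $\eta_j$ satisfies $\eta_j^TM_j\eta_j\le-c$.

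\textbf{Step 4: a dimension count.} The directions of the form $\delta w_j=s_j\eta_j$, with $s\in\R^N$, make up a space of dimension $N>pK$. This space contains a unit vector $\delta$ such that $D\Xi(\theta_t)[\delta]=0$. The map $\Xi$ is a sum of terms that each depend on a single neuron. Using this fact, then \eqref{eq:rho} and $\theta_t\to\theta^*$, we get
\begin{align*}
\nabla^2P_t(\theta_t)[\delta,\delta]
&=t\|D\Xi(\theta_t)[\delta]\|^2+\sum_j s_j^2\,\eta_j^T\nabla_w^2\gamma_j(v_j)\eta_j+\nabla^2\rho(\theta_t)[\delta,\delta]\\
&=\sum_js_j^2\,\eta_j^TM_j\eta_j+o(1)\ \le\ -c+o(1).
\end{align*}
For large $t$, this contradicts \eqref{eq:opt}.
\end{proof}

\subsection{Full-rank Features Are Dense in Each Fiber}

\begin{proposition}\label{prop:rank}
Let $\phi$ be elliptic on $\X$, let $\xi_1,\dots,\xi_k\in\X$ be distinct, and consider a block of output dimension $p$ and width $m>kp$. Every neighborhood of any parameter of the block contains a parameter with the same outputs $U\Phi$ and with $\rk\Phi=k$.
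\end{proposition}

\begin{proof}
We may take the neighborhood open. Among its points with the given outputs, choose one, denoted by $(u_j,v_j)_{j\le m}$, at which $s=\rk\Phi$ is maximal. Suppose that $s<k$. After renumbering, $\varphi(v_1),\dots,\varphi(v_s)$ form a basis of the space $E\subset\R^k$ spanned by all the $\varphi(v_j)$.

Let $\Pi:\R^k\to\R^{k-s}$ be a linear map with kernel $E$, and set $\psi=\Pi\varphi$. The components of $\psi$ solve \eqref{eq:pde}, and $\psi(\cdot,\tau)\not\equiv0$ by (E2). We have $\psi(v_j)=0$ for all $j$, and
\[
m-s>kp-s\ge p(k-s).
\]
Lemma~\ref{lem:mp} thus applies to the neurons $j>s$. It provides parameters $(u_j',v_j')_{j>s}$, as close as we wish to $(u_j,v_j)_{j>s}$, such that $\sum_{j>s}u_j'\psi(v_j')^T=0$ and $\varphi(v'_j)\notin E$ for some $j>s$. The outputs change by
\[
\sum_{j>s}\big(u_j'\varphi(v_j')^T-u_j\varphi(v_j)^T\big).
\]
This matrix is arbitrarily small, and its rows lie in $E$. It can therefore be cancelled exactly by a small change of $u_1,\dots,u_s$. The resulting parameter lies in the neighborhood, has the given outputs, and satisfies $\rk\Phi\geq s+1$. This contradicts the choice of $s$.
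\end{proof}

\subsection{Surjective Jacobians in the Upper Layers}

An upper layer may receive the same input from several samples, so its own parameters cannot move their outputs separately. We use it instead to transmit perturbations of the first layer.

\begin{proposition}\label{prop:jac}
Under Assumption~\ref{ass}, let $h\ge2$ and let $z_1,\dots,z_n$ be points of the domain of $\nu_h$, not necessarily distinct. Every neighborhood of any parameter of $B_h$ contains a parameter with the same values $G_h(z_i)$, and for which all the Jacobians $DG_h(z_i)$ are surjective.
\end{proposition}

\begin{proof}
We drop the index $h$ and write $p=d_h$. Let $\xi_1,\dots,\xi_k$ be the distinct values of $\nu(z_i)$, and let $Z=U\Phi$ be the outputs of the block at these points. By Proposition~\ref{prop:rank}, we may assume that $\rk\Phi=k$. We freeze the scales $\tau_j$.

Let $P$ be the matrix formed by the first $p$ columns of $I_{d_{h-1}}$. Set $A_i=D\nu(z_i)P$ and
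\[
\Delta_i=DG(z_i)P=SP+DB(\nu(z_i))A_i\in\R^{p\times p}.
\]
It suffices to make all the $\Delta_i$ invertible.

\textbf{A parameterization of the fiber.} For weights $\mathbf w=(w_j)_{j\le m}$ such that $\rk\Phi=k$, and any $U'\in\R^{p\times m}$, set
\[
U(\mathbf w,U')=U'+(Z-U'\Phi)(\Phi^T\Phi)^{-1}\Phi^T .
\]
This map is continuous and satisfies $U(\mathbf w,U')\Phi=Z$. It returns $U'$ when $U'\Phi=Z$. Evaluate $\Delta_i$ at the parameter $(U(\mathbf w,U'),\mathbf w)$. By Cramer's rule, the function
\[
\chi_i(\mathbf w,U')=\det(\Phi^T\Phi)^p\,\det\Delta_i
\]
extends to a real-analytic function on the whole of $\R^{mD}\times\R^{p\times m}$.

\textbf{The function $\chi_i$ is not identically zero.} The space $\col_i:=A_i\R^p$ has dimension $k'\le p$. Consider the vector of $\R^{k+k'}$ formed by $\varphi(w,\tau)$ and by the derivatives of $\phi(\cdot;w,\tau)$ at $\nu(z_i)$ along a basis of $\col_i$. By (E2), for each $\tau$, these vectors span $\R^{k+k'}$ as $w$ varies. Since
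\[
m\ge np+1\ge n+p\ge k+k',
\]
we can choose $w_1,\dots,w_m$ one after the other so that the $m$ corresponding vectors span $\R^{k+k'}$. Then $\rk\Phi=k$, and we can choose $U'$ so that $U'\Phi=Z$ while $DB(\nu(z_i))$ has any prescribed restriction to $\col_i$.

For a residual layer, we prescribe the restriction $0$. For a plain layer, $A_i$ is injective and we prescribe its inverse. In both cases $\Delta_i=I_p$, so that $\chi_i\not\equiv0$.

The product $\chi_1\cdots\chi_n$ is thus a nonzero real-analytic function, and it is nonzero on a dense set. Any point of this set close enough to the current $(\mathbf w,U)$ gives the required parameter.
\end{proof}

\subsection{Concluding the Proof}\label{sketchend}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta\in\Theta$. Apply Proposition~\ref{prop:rank} to the first block, and Proposition~\ref{prop:jac} to each other layer, with the inputs that it receives at $\theta$. No layer changes its outputs on the sample. We obtain $\theta'\in\Theta$, arbitrarily close to $\theta$, with $F(\theta')=F(\theta)$.

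At $\theta'$, the first feature matrix $\Phi$ has rank $n$. The differential of $F$ with respect to the output weights of the first block is
\[
\delta U\longmapsto\big[J_1(\delta U\,\Phi)_1,\ \dots,\ J_n(\delta U\,\Phi)_n\big],
\]
where $(\cdot)_i$ is the $i$-th column and $J_i$ is the Jacobian of $G_H\circ\dots\circ G_2$ at $G_1(x_i)$ (the identity if $H=1$). The matrix $\delta U\,\Phi$ is arbitrary and each $J_i$ is surjective, so $DF(\theta')$ is surjective.

An open set that contains $\theta$ also contains such a point $\theta'$. By the implicit function theorem, its image contains a neighborhood of $F(\theta')=F(\theta)$. This proves the first statement. The second follows because $F$ is continuous and open.

For the third, a local minimizer of a convex function $\ell$ is global. The square loss has no local maximizer, so $L$ has none either, by the second statement applied to $-\ell$.
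\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:readout}]
Set $Z=F(\theta)$. By openness, $(W,Z)$ is a local minimizer of $(W,Z)\mapsto\ell(WZ)$. We conclude as in \citet{laurent}. With $R=\nabla\ell(WZ)$, we have $W^TR=0$ and $RZ^T=0$. If $\rk W=d'$, then $R=0$. Otherwise $Wc=0$ for some $c\neq0$, and $(W,Z+c\eta^T)$ is still a local minimizer for all small $\eta$. This gives $R\eta c^T=0$ for all small $\eta$, so again $R=0$. Hence $WZ$ minimizes $\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:backbone}]
Freeze $\omega$, and apply Theorem~\ref{thm:main} with $H=1$ to the distinct values of $e_\omega(x_i)$. The loss is a convex function of the outputs of $B$ at these values.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The absence of spurious local minimizers extends from linear networks to a large class of deep nonlinear networks. It holds for wide blocks whenever the neurons solve a common elliptic or parabolic equation in their parameters. Such an equation arises from input normalization when the activation is of hypergeometric type, and from a trainable scale for Gaussian units. For analytic activations on the sphere, it is also necessary. For these networks, the remaining obstacles to a proof of convergence of gradient descent are those met in the linear case, namely non-strict saddle points, together with possible divergence to infinity.

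\appendix

\section{Elliptic Neurons (Proof of Proposition~\ref{prop:examples})}\label{app:examples}

\subsection{Proof of (E1)}

\textbf{Family (a).} Write $q(z)=q_0+q_2(z-z_0)^2$, with $q_0>0$ and $q_2\ge0$, and $b(z)=b_0+b_1z$. Let $e$ be the last canonical vector of $\R^{d+1}$, so that $e\cdot\tilde x=1$. Set
\[
Q(w)=\frac{q_0}2I+q_2(w-z_0e)(w-z_0e)^T\succ0,\qquad\beta(w)=b_0e+b_1w .
\]
On the sphere, $\|\tilde x\|^2=2$. With $z=w\cdot\tilde x$, we thus have $\tilde x^TQ(w)\tilde x=q(z)$ and $\beta(w)\cdot\tilde x=b(z)$. Since $\nabla_w\phi=\sigma'(z)\tilde x$ and $\nabla_w^2\phi=\sigma''(z)\tilde x\tilde x^T$, equation \eqref{eq:pde} reduces to \eqref{eq:ode}.

\medskip
\noindent\textbf{Family (b).} A direct computation gives $\Delta_w\phi-2\partial_\tau\phi+(d/\tau)\phi=0$.

\medskip
\noindent\textbf{Family (c).} We have $\phi=\sigma_{\tau\|\tilde x\|^2}(w\cdot\tilde x)$, where $\sigma_s$ is the convolution of $\sigma$ with the density of $\mathcal N(0,s)$. The integral defining $\sigma_s(z)$ is holomorphic in $(z,s)$ for $\operatorname{Re}s>0$, so $\phi$ is real-analytic. From $\partial_s\sigma_s=\frac12\sigma_s''$, we get $\Delta_w\phi-2\partial_\tau\phi=0$.

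\subsection{Proof of (E2)}

\textbf{Family (b).} Up to the common factor $e^{-\|w\|^2/(2\tau)}$ and nonzero constants, the functions are $e^{w\cdot\xi_i/\tau}$ and the components of $(w-\xi_1)e^{w\cdot\xi_1/\tau}$. They are independent, because distinct exponentials are linearly independent over the polynomials.

\medskip
\noindent\textbf{Families (a) and (c).} For fixed $\tau$, we have $\phi(x;w)=f_x(w\cdot\tilde x)$, where $f_x$ is smooth and is not a polynomial. In case (c), this is because Gaussian convolution does not change the support of the Fourier transform of $\sigma$, which is not contained in $\{0\}$.

We use a classical fact: if smooth functions satisfy $\sum_{i\le k}f_i(w\cdot\tilde\xi_i)\equiv0$, then each $f_i$ is a polynomial. Indeed, the vectors $\tilde\xi_i$ are pairwise non-parallel. For each $i'\neq i$, differentiate along a direction orthogonal to $\tilde\xi_{i'}$ but not to $\tilde\xi_i$. This leaves $f_i^{(k-1)}=0$.

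Now suppose that $\sum_ic_i\phi(\xi_i;w)+\eta\cdot\nabla_x\phi(\xi_1;w)\equiv0$. With $\hat\eta=(\eta,0)$, the last term is $(w\cdot\hat\eta)f_{\xi_1}'(w\cdot\tilde\xi_1)$ plus a function of $w\cdot\tilde\xi_1$. If $\eta\ne0$, there is a direction $\mu$ with $\mu\cdot\tilde\xi_1=0$ and $\mu\cdot\hat\eta=1$. Differentiating along $\mu$ gives
\[
f'_{\xi_1}(w\cdot\tilde\xi_1)+\sum_{i>1}c_i(\mu\cdot\tilde\xi_i)f_{\xi_i}'(w\cdot\tilde\xi_i)\equiv0 .
\]
Then $f_{\xi_1}'$ would be a polynomial, which is false. So $\eta=0$, and the same fact gives $c_i=0$ for all $i$. \qed

\section{Classification of the Activations (Proof of Theorem~\ref{thm:class})}\label{app:class}

The first case follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:examples}(a). For the second, call $\bar w\in\R^{d+1}$ a \emph{trap} if some finite sum $g(w)=\sum_ir_i\sigma(w\cdot\tilde x_i)$, with $x_i\in\mathbb S$, satisfies
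\begin{equation}\label{eq:trap}
g(\bar w)=0,\qquad\nabla g(\bar w)=0,\qquad\nabla^2g(\bar w)\succ0 .
\end{equation}

\subsection{Without Traps, the Activation Is of Hypergeometric Type}

Assume that there is no trap. Fix $t>0$, take $\bar w=(t,0,\dots,0)$, and write $z=\bar w\cdot\tilde x$, which is $t$ times the first coordinate of $x$. Let $\mathcal J$ be the linear span of the triples
\[
\big(\sigma(z),\ \sigma'(z)\tilde x,\ \sigma''(z)\tilde x\tilde x^T\big),\qquad x\in\mathbb S .
\]
The space $\{A:(0,0,A)\in\mathcal J\}$ does not meet the open cone of positive definite matrices. By separation, it is orthogonal to some nonzero $Q\succeq0$. On $\mathcal J$, the linear form $\tr(QA)$ is therefore a linear function of the first two entries of the triple. In other words, for some $\beta$ and $a$,
\[
(\tilde x^TQ\tilde x)\,\sigma''(z)+(\beta\cdot\tilde x)\,\sigma'(z)+a\,\sigma(z)=0\qquad\text{for all }x\in\mathbb S .
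\]
Average this identity over the orthogonal transformations of the last $d-1$ coordinates of $x$. We obtain
\[
q_t\sigma''+b_t\sigma'+a\sigma=0\qquad\text{on }[-t,t],
\]
with $\deg q_t\le2$, $\deg b_t\le1$, and $q_t\geq0$ on $[-t,t]$. Moreover $q_t\not\equiv0$, because the vectors $\tilde x$ span $\R^{d+1}$. By analyticity, the equation holds on $\R$.

The polynomials $q$ of degree at most $2$ for which \eqref{eq:ode} holds with some $b$ and $a$ form a linear space, which is closed. Normalize the $q_t$ and let $t\to\infty$ along a subsequence. We get \eqref{eq:ode} with a nonzero $q$ that is nonnegative on $\R$.

It remains to exclude a real root. In that case we may assume $q=(z-z_0)^2$. Write $b=b_0+b_1(z-z_0)$ and $\sigma=\sum_kc_k(z-z_0)^k$. Then, for all $k\geq0$,
\[
b_0(k+1)\,c_{k+1}+\big(k(k-1)+b_1k+a\big)\,c_k=0 .
\]
If $b_0=0$, at most two coefficients $c_k$ are nonzero. If $b_0\neq0$, either some $c_k$ vanishes along with all the following ones, or $|c_{k+1}/c_k|\to\infty$. So $\sigma$ is a polynomial or its Taylor series diverges. Both are excluded, hence $q>0$.

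\subsection{A Trap Yields Spurious Local Minimizers}

Let $\bar w$, $x_i$ and $r=(r_i)$ satisfy \eqref{eq:trap}, with distinct $x_i$. We may assume $\varphi(\bar w)\neq0$. Indeed, the trap found above has the form $(t,0,\dots,0)$, so we can add a point with $r_i=0$ at which $\sigma(\bar w\cdot\tilde x_i)\ne0$. Take the labels $y=\varphi(\bar w)-r$.

The one-neuron risk $\frac12\|u\varphi(w)-y\|^2$ has a critical point at $(1,\bar w)$. Its Hessian there is the quadratic form
\[
\|\delta u\,\varphi(\bar w)+D\varphi(\bar w)\delta w\|^2+\delta w^T\nabla^2g(\bar w)\,\delta w,
\]
which is positive definite. By the implicit function theorem, for all nearby data sets the one-neuron risk has a critical point $(u^*,w^*)$ close to $(1,\bar w)$. Let $r$ now denote its residual and set $g=r^T\varphi$. As $u^*>0$, criticality and continuity show that \eqref{eq:trap} holds at $w^*$. In particular, $g\ge0$ near $w^*$ and $g\not\equiv0$.

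Let $\theta^*$ consist of $m$ neurons equal to $(u^*/m,w^*)$. For $\theta$ near $\theta^*$,
\[
L(\theta)-L(\theta^*)=\sum_ju_j\,g(w_j)+\frac12\|F(\theta)-F(\theta^*)\|^2\ge0 .
\]
So $\theta^*$ is a local minimizer. It is not global when $m\ge2$. One neuron is enough to produce $F(\theta^*)$, and a second neuron with $g(w)\ne0$ and a small output weight of the opposite sign lowers the risk.

\subsection{The Usual Activations}

A solution of \eqref{eq:ode} extends analytically along every complex path that avoids the zeros of $q$, of which there are at most two. The logistic sigmoid, tanh, SiLU and the derivative of softplus are meromorphic with infinitely many poles. So these four activations are not of hypergeometric type.

GELU is $\sigma(z)=zC(z)$, where $C$ is the standard Gaussian distribution function. For it, \eqref{eq:ode} reads
\[
(b+az)\,C+\big((2-z^2)q+zb\big)\,C'=0 .
\]
Letting $z\to+\infty$ gives $b=-az$, and then $(2-z^2)q=az^2$. At $z=\sqrt2$ we find $a=0$, so $q=0$, which is not allowed. \qed

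\section{Saddle Points and Minimal Width}\label{app:saddles}

\subsection{Proof of Proposition~\ref{prop:saddles}}

We have $\nabla^2L=DF^TDF+\diag(T_1,\dots,T_m)$. Since $DF^TR=0$ and $R\ne0$, the rank of $DF$ is at most $nd_y-1$.

Let $\gamma_j(w)=u_j^TR\varphi(w)$. At a critical point, $\gamma_j$ and its gradient vanish at $w_j$. Hence $\tr(Q(w_j)\nabla^2\gamma_j(w_j))=0$, by \eqref{eq:pde}. The $(u,u)$ block of $T_j$ is zero, so
\[
\tr\big(\diag(I,Q(w_j))\,T_j\big)=0 .
\]
Each nonzero $T_j$ therefore has a negative eigenvalue. Thus $\diag(T_1,\dots,T_m)$ is negative definite on a space of dimension $\kappa$. The intersection of this space with the kernel of $DF$ has dimension at least $\kappa-nd_y+1$, and $\nabla^2L$ is negative definite on it.

If $\kappa=0$, then $\nabla^2L\succeq0$, and $\theta$ is a saddle point by Theorem~\ref{thm:main}. To realize this case, fix $w$. Since $n>d+2$, there is a nonzero $Y$ whose rows are orthogonal to $\varphi(w)$ and to its $d+1$ partial derivatives. The parameter whose neurons all equal $(0,w)$ is critical, with $R=-Y$ and $T_j=0$ for all $j$. \qed

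\subsection{Proof of Proposition~\ref{prop:width}}

Write $x=(s,s')$ on the unit circle, and set $\bar w_j=(j,0,0)$ for $j\in\ii{1,k}$. At these weights, the neuron and its partial derivatives are the $4k$ functions
\[
\sin(js),\qquad s\cos(js),\qquad s'\cos(js),\qquad\cos(js).
\]
They are linearly independent on the circle. To see this, separate the even and odd parts in $s'$, and use the independence of exponential polynomials in $s$.

We can thus choose $n=4k+1$ distinct inputs such that the $4k$ vectors $\varphi(\bar w_j)$ and $\partial_i\varphi(\bar w_j)$, $i\in\ii{1,3}$, are independent in $\R^n$. Let $r\ne0$ be orthogonal to all of them, and set $g=r^T\varphi$. Then $g$ and $\nabla g$ vanish at each $\bar w_j$, and $g\not\equiv0$ by (E2).

Index the $m=kd_y$ neurons by $(j,l)\in\ii{1,k}\times\ii{1,d_y}$. Define $\theta^*$ by $w_{jl}=\bar w_j$ and $u_{jl}=e_l$, where $(e_l)$ is the canonical basis of $\R^{d_y}$. Take $Y=F(\theta^*)-\epsilon\,e_1r^T$ with $\epsilon>0$.

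The map $F$ is constant on the affine space
\[
\mathcal M=\Big\{\theta:\ w_{jl}=\bar w_j\text{ for all }j,l,\quad\sum_lu_{jl}=\sum_le_l\text{ for all }j\Big\}.
\]
By the two independence properties, of the $4k$ vectors and of the $e_l$, the kernel of $DF(\theta^*)$ is exactly the direction of $\mathcal M$. Since $F$ is $C^1$, there is $c>0$ such that $\|F(\theta)-F(\theta^*)\|\ge c\operatorname{dist}(\theta,\mathcal M)$ near $\theta^*$. Hence, near $\theta^*$ and for some constant $c'$ independent of $\epsilon$,
\[
L(\theta)-L(\theta^*)=\epsilon\sum_{j,l}(u_{jl})_1\,g(w_{jl})+\frac12\|F(\theta)-F(\theta^*)\|^2
\ge\Big(\frac{c^2}2-c'\epsilon\Big)\operatorname{dist}(\theta,\mathcal M)^2 .
\]
For small $\epsilon$, the point $\theta^*$ is a local minimizer. It is not global: $k<m$ neurons are enough to produce $F(\theta^*)$, and a spare neuron with $g(w)\neq0$ lowers the risk. \qed

\end{document}
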